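# A short proof of Bouayad's deformation theorem for coloured $\mathfrak{sl}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouayad attached an algebra $U_h(\psi)$ to each colouring $\psi$ of the Verma modules of $\mathfrak{sl}_2$. He proved that it is a formal deformation of $U(\mathfrak{sl}_2)$ if and only if $\psi$ is polynomial at each order in $h$. His proof rests on solving an infinite linear system with control of degrees. We give a short proof in which both directions follow from one elementary lemma about the undeformed algebra. We then deduce his presentation, realization, rigidity and classification theorems.

## 1. The theorem

Let $K$ be a field of characteristic zero. Let $U=U(\mathfrak{sl}_2)$, with generators $E,F,H$ and relations
$$[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=H.$$
For $n\in\mathbb Z$, the Verma module $M(n)$ has a basis $(v_{k,n})_{k\ge0}$ with
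$$Hv_{k,n}=(n-2k)v_{k,n},\qquad Fv_{k,n}=v_{k+1,n},\qquad Ev_{k,n}=k(n-k+1)v_{k-1,n},$$
where $v_{-1,n}=0$. Put $\mathcal E=\prod_{n\in\mathbb Z}\operatorname{End}_K M(n)$. The map $U\to\mathcal E$ is injective (fact (B) below), and we regard $U$ as a subalgebra of $\mathcal E$.

For a function $\phi:\mathbb Z_{\ge1}\times\mathbb Z\to K$, define $T_\phi\in\mathcal E$ by
$$T_\phi v_{0,n}=0,\qquad T_\phi v_{k,n}=\phi(k,n)\,v_{k-1,n}\quad(k\ge1).$$
We consider functions that satisfy
$$\phi(n+1,n)=0,\qquad \phi(n+k+1,n)=\phi(k,-n-2)\qquad(n\ge0,\ k\ge1).\tag{V}$$

A **colouring** is a series $\psi=\sum_{m\ge0}\psi_mh^m$ of functions satisfying (V), with $\psi_0(k,n)=k(n-k+1)$. It is **regular** if every $\psi_m$ is a polynomial in $k$ and $n$. Our $\psi(k,n)$ is the $\psi^k(n)$ of [B1]. The deformed raising operator is
$$X=X_\psi=\sum_{m\ge0}X_mh^m\in\mathcal E[[h]],\qquad X_m=T_{\psi_m},\qquad X_0=E.$$

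Let $U(\mathfrak a)$ be the $K$-algebra generated by $x,y,z$ with relations $[z,x]=2x$ and $[z,y]=-2y$. There is a $K[[h]]$-algebra homomorphism
$$\rho:U(\mathfrak a)[[h]]\longrightarrow\mathcal E[[h]],\qquad (x,y,z)\longmapsto(X,F,H).$$
Bouayad defines $U_h(\psi)$ as the quotient of $U(\mathfrak a)[[h]]$ by the ideal of elements that act by zero, through $\rho$, on every $M(n)[[h]]$. This ideal is $\ker\rho$, so we identify
$$U_h(\psi)=\operatorname{im}\rho\subset\mathcal E[[h]].$$

A $K[[h]]$-module is *topologically free* if it is isomorphic to $W[[h]]$ for some vector space $W$. A **formal deformation of the $K$-algebra $U$** is a topologically free $K[[h]]$-algebra $A$ with an isomorphism $A/hA\cong U$. A **formal deformation of the $\mathfrak a$-algebra $U$** also carries a structural homomorphism $U(\mathfrak a)[[h]]\to A$, under which $x,y,z$ reduce to $E,F,H$ modulo $h$.

**Theorem 1.** *For a colouring $\psi$, the following are equivalent.*

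1. *$\psi$ is regular.*
2. *$U_h(\psi)=U[[h]]$ as subalgebras of $\mathcal E[[h]]$.*
3. *$U_h(\psi)$ is a formal deformation of the $\mathfrak a$-algebra $U$.*
4. *$U_h(\psi)$ is a formal deformation of the $K$-algebra $U$.*

### Previous work

The equivalence of (1), (3) and (4) is the main theorem of Bouayad's paper [B1, Theorem 4.1]. His thesis [B2] contains an earlier version of the theory, in terms of admissible colourings. I know of no later proof.

The proof in [B1] seeks a relation $XF=\sum_aF^aX^a\xi^a(H)$. This leads to the infinite system
$$\sum_{a=0}^k\xi^a(n-2k)\prod_{b=k-a+1}^k\psi(b,n)=\psi(k+1,n)\qquad(k\ge0,\ n\in\mathbb Z).\tag{S}$$
The key result there, Proposition 3.4, treats such systems in six steps. A divisibility induction constructs a solution, a degree estimate proves that it converges, and a second degree estimate gives the converse. A further argument, Lemma 3.2, passes from bounded degree in $n$ to polynomiality in $(k,n)$. Statement (2) is implicit in the proof of [B1, Theorem 4.4], which also depends on Proposition 3.4.

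The idea of writing deformed generators as functions of undeformed ones is that of the *deforming maps* of Curtright and Zachos [CZ]; see [DNS] for the $h$-adic form. Abdesselam, Beckers, Chakrabarti and Debergh [ABCD] obtain such maps by summing a difference equation, when the deformed commutator is an odd polynomial in $H$. Our lemma uses both ideas.

### What is new

The contribution is the proof. We show that a single operator $T_\phi$ satisfying (V) lies in $U$ exactly when $\phi$ is polynomial, and exactly when $[T_\phi,F]$ lies in $U$. Applying this to each $X_m$ gives both directions of the theorem.

The system (S), the divisibility induction and the degree estimates are not needed. Neither are finite-dimensional representations or a separate proof of topological freeness. We assume no result of [B1] and use no cohomological rigidity theorem.

Section 2 recalls four standard facts, and Section 3 proves Theorem 1. Section 4 derives the other theorems of [B1], including the unique solvability of (S).

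## 2. Standard facts

By the Poincaré–Birkhoff–Witt theorem, every $u\in U$ is uniquely a finite sum $u=\sum_{a,b}F^ap_{ab}(H)E^b$, where the $p_{ab}$ are polynomials.

**(A)** *For $u\in U$, the coefficient of $v_{k,n}$ in $uv_{k,n}$ is a polynomial function of $(k,n)\in\mathbb Z_{\ge0}\times\mathbb Z$.*

This coefficient is
$$\sum_a p_{aa}(n-2k+2a)\prod_{j=0}^{a-1}(k-j)(n-k+j+1).$$
The formula holds for all $k\geq0$, because the product vanishes when $a>k$.

**(B)** *The map $U\to\mathcal E$ is injective.*

For $u\ne0$, take the least $b$ such that some $p_{ab}\neq0$. Then
$$uv_{b,n}=b!\,n(n-1)\cdots(n-b+1)\sum_ap_{ab}(n)\,v_{a,n},$$
which is nonzero for large $n$.

**(C)** *A surjective algebra endomorphism $g$ of $U$ is injective.*

The algebra $U$ is Noetherian, since its associated graded algebra is a polynomial ring in three variables. So $\ker g^j=\ker g^{j+1}$ for some $j$. If $g(u)=0$, write $u=g^j(w)$. Then $w\in\ker g^{j+1}=\ker g^j$, so $u=0$.

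**(D)** *Let $f$ be a $K[[h]]$-linear map from an $h$-adically complete and separated module to a topologically free module. If $f$ is surjective (respectively bijective) modulo $h$, then $f$ is surjective (respectively bijective).*

Preimages are constructed one order of $h$ at a time. If $f$ is injective modulo $h$, then $\ker f=h\ker f$ because the target is torsion-free. Separatedness then gives $\ker f=0$.

## 3. Proof of Theorem 1

**Lemma 2.** *If $\phi$ satisfies (V), the following are equivalent:*

* (a) *$\phi$ is a polynomial in $k$ and $n$;*
* (b) *$T_\phi\in U$;*
* (c) *$[T_\phi,F]\in U$.*

*Proof.* (a)⇒(b). Since $\phi$ is a polynomial, the equations (V) are polynomial identities. Change variables to $s=k$, $t=k-n-1$, and put $P(s,t)=\phi(s,s-t-1)$. Then (V) reads
$$P(s,0)=0,\qquad P(s,t)=P(t,s).$$
So $P$ is $st$ times a symmetric polynomial, that is, $st$ times a polynomial in $s+t$ and $st$. Now
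$$s+t=-(n-2k)-1,\qquad st=-k(n-k+1).$$
Hence, for some polynomial $g$ in two variables,
$$\phi(k,n)=k(n-k+1)\;g\bigl(n-2k,\ k(n-k+1)\bigr).$$
The arguments of $g$ are the eigenvalues of the commuting operators $H$ and $FE$ on $v_{k,n}$. Therefore $T_\phi=E\,g(H,FE)\in U$.

(b)⇒(c) is clear.

(c)⇒(a). Set $\phi(0,n)=0$. For all $k\ge0$,
$$[T_\phi,F]\,v_{k,n}=d(k,n)\,v_{k,n},\qquad\text{where } d(k,n)=\phi(k+1,n)-\phi(k,n).$$
By (A), $d$ is a polynomial. So is $\phi(k,n)=\sum_{j=0}^{k-1}d(j,n)$, because $\sum_{j=0}^{k-1}\binom ji=\binom k{i+1}$. ∎

*Proof of Theorem 1.* Write $A=U_h(\psi)$.

(1)⇒(2). By Lemma 2, every $X_m$ lies in $U$, so $\rho$ takes values in $U[[h]]$. Modulo $h$ it sends $x,y,z$ to the generators $E,F,H$. By (D), its image is all of $U[[h]]$.

(2)⇒(3) holds because $X_0=E$, and (3)⇒(4) is trivial.

(4)⇒(1). The constant terms of the elements of $A$ form the algebra generated by $E,F,H$. Taking constant terms therefore gives a surjective homomorphism $A/hA\to U$. Since $A/hA\cong U$, this homomorphism is injective by (C).

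The element $[X,F]-H$ of $A$ has constant term zero, so it lies in $hA$. Thus
$$[X,F]=H+h\,\rho(r)\qquad\text{for some } r\in U(\mathfrak a)[[h]].$$
For $m\ge1$, comparing coefficients of $h^m$ shows that $[X_m,F]$ is a noncommutative polynomial in $F,H,X_0,\dots,X_{m-1}$.

We know that $X_0=E\in U$. If $X_0,\dots,X_{m-1}\in U$, then $[X_m,F]\in U$. Lemma 2 then shows that $X_m\in U$ and that $\psi_m$ is a polynomial. By induction, $\psi$ is regular. ∎

**Remark (the two definitions of regularity).** We have used the definition of regularity with which the theorem is stated in [B1]. Section 3 of [B1] works with an apparently weaker condition: each $\psi_m(k,n)$ is a polynomial in $n$ whose degree is bounded independently of $k$. The equivalence of the two also follows from the symmetry above.

Suppose that $\phi$ satisfies (V) and has degree at most $d$ in $n$ for each $k$. Define $P(s,t)=\phi(s,s-t-1)$ for integers $s\ge1$ and $t$. By (V), $P(s,t)=P(t,s)$ for $s,t\ge1$. Let $L_1,\dots,L_{d+1}$ be the Lagrange polynomials for the nodes $1,\dots,d+1$. Then
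$$P(s,t)=\sum_{j=1}^{d+1}P(s,j)L_j(t)=\sum_{j=1}^{d+1}P(j,s)L_j(t),$$
and the last expression is a polynomial in $(s,t)$.

## 4. The other theorems of [B1]

The following results are Theorems 4.2–4.5 and Corollary 4.6 of [B1]. They follow from the equality $U_h(\psi)=U[[h]]$.

### Presentation and realizations

**Corollary 3.** *Let $\psi$ be a regular colouring.*

* (i) *Any $R\in\ker\rho$ with $R\equiv[x,y]-z \pmod h$ generates $\ker\rho$ as a closed two-sided ideal.*
* (ii) *The system (S) has a unique solution with $\xi^a\in K[t][[h]]$ and $\xi^a\to0$ $h$-adically. The algebra $U_h(\psi)$ is topologically presented by the generators $X,F,H$ and the relations*
$$[H,X]=2X,\qquad[H,F]=-2F,\qquad XF=\sum_{a\ge0}F^aX^a\xi^a(H).$$

*Proof.* (i) Let $J$ be the closed ideal generated by $R$. The quotient $U(\mathfrak a)[[h]]/J$ is complete and separated. Its reduction modulo $h$ is $U(\mathfrak a)/([x,y]-z)=U$. The map from this quotient to $U[[h]]$ induced by $\rho$ is the identity modulo $h$, so it is bijective by (D).

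(ii) The centralizer $U^0$ of $H$ in $U$ has the basis $F^aE^aH^c$ $(a,c\ge0)$. The $K[[h]]$-linear endomorphism of $U^0[[h]]$ given by
$$F^aE^aH^c\longmapsto F^aX^aH^c$$
is the identity modulo $h$, so it is bijective by (D). Since $XF\in U^0[[h]]$, there is a unique sequence $\xi^a\to0$ in $K[t][[h]]$ with $XF=\sum_aF^aX^a\xi^a(H)$.

Evaluating on the vectors $v_{k,n}$ shows that this identity is equivalent to (S). Since $EF=H+FE$, we have $\xi^0\equiv t$, $\xi^1\equiv1$ and $\xi^a\equiv0$ for $a\ge2$, all modulo $h$. So (i) applies to $R=xy-\sum_ay^ax^a\xi^a(z)$. ∎

Put
$$[t]_q=\frac{e^{ht}-e^{-ht}}{e^h-e^{-h}}\in K[t][[h]].$$
The quantum algebra $U_h(\mathfrak{sl}_2)$ is the quotient of $U(\mathfrak a)[[h]]$ by the closed ideal generated by $[x,y]-[z]_q$.

**Corollary 4.** *The colourings $k(n-k+1)$ and $[k]_q[n-k+1]_q$ give the $U(\mathfrak a)[[h]]$-algebras $U[[h]]$ and $U_h(\mathfrak{sl}_2)$ respectively.*

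*Proof.* In the first case $X=E$. For the second, $[t]_q$ is odd in $t$ and congruent to $t$ modulo $h$, so $[k]_q[n-k+1]_q$ is a regular colouring. The identity
$$[k+1]_q[n-k]_q-[k]_q[n-k+1]_q=[n-2k]_q$$
says that $[X,F]=[H]_q$. Apply Corollary 3(i). ∎

### Rigidity and classification

Let $A$ be a formal deformation of the $\mathfrak a$-algebra $U$. An **$\mathfrak h$-trivialization** of $A$ is a $K[[h]]$-algebra isomorphism $U[[h]]\to A$ that is the identity modulo $h$ and sends $H$ to the image of $z$. It is a **$\mathfrak b$-trivialization** if it also sends $F$ to the image of $y$.

**Corollary 5.** *If $\psi$ is regular, then $U_h(\psi)$ has exactly one $\mathfrak b$-trivialization.*

*Proof.* The identity map $U[[h]]\to U_h(\psi)$ is one. For uniqueness it suffices to prove the following statement, for which we repeat the argument of [B1].

$(*)$ *A $K[[h]]$-algebra endomorphism $\sigma$ of $U[[h]]$ that fixes $F$ and $H$ is the identity.*

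The element $D=\sigma(E)-E$ satisfies $[H,D]=2D$ and $[D,F]=0$. The first relation gives $Dv_{0,n}=0$, because $n+2$ is not a weight of $M(n)[[h]]$. The second gives $Dv_{k,n}=F^kDv_{0,n}=0$. So $D=0$ by (B), and $\sigma$ fixes all three generators. ∎

**Corollary 6.** *Let $A$ be a formal deformation of the $\mathfrak a$-algebra $U$ that has an $\mathfrak h$-trivialization. Then $A\cong U_h(\psi)$ as $U(\mathfrak a)[[h]]$-algebras for a unique regular colouring $\psi$. In particular, $A$ has exactly one $\mathfrak b$-trivialization.*

*Proof.* Using the trivialization, we may assume that $A=U[[h]]$ with structural map $(x,y,z)\mapsto(X',Y',H)$, where $X'\equiv E$ and $Y'\equiv F$ modulo $h$. This map is surjective by (D).

The element $Y'X'$ commutes with $H$, so it acts on each $v_{k,n}$ by a scalar $\psi(k,n)\in K[[h]]$. We have $\psi_0(k,n)=k(n-k+1)$, and each $\psi_m$ is a polynomial by (A). Also $\psi(0,n)=0$, since $X'$ raises weights and so kills $v_{0,n}$.

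For $n\ge0$, the map $v_{k,-n-2}\mapsto v_{n+k+1,n}$ is an embedding of $U$-modules $M(-n-2)\to M(n)$. Hence
$$\psi(n+k+1,n)=\psi(k,-n-2)\qquad(n\ge0,\ k\ge0).$$
This gives both conditions in (V), so $\psi$ is a regular colouring.

By weights, $w_{k,n}=(Y')^kv_{0,n}$ is a scalar multiple of $v_{k,n}$, and the scalar lies in $1+hK[[h]]$. For $k\ge1$, weights also give $X'w_{k,n}=c\,w_{k-1,n}$ for some scalar $c$. Applying $Y'$ shows that $c=\psi(k,n)$. So the invertible diagonal operator $G\in\mathcal E[[h]]$ defined by $Gv_{k,n}=w_{k,n}$ satisfies
$$G^{-1}X'G=X_\psi,\qquad G^{-1}Y'G=F,\qquad G^{-1}HG=H.$$
Thus $u\mapsto G^{-1}uG$ is the required isomorphism $A\to U_h(\psi)$.

For uniqueness, let $\psi$ and $\psi'$ be regular. An isomorphism $U_h(\psi)\to U_h(\psi')$ of $U(\mathfrak a)[[h]]$-algebras is an automorphism of $U[[h]]$ that fixes $F$ and $H$ and sends $X_\psi$ to $X_{\psi'}$. By $(*)$ it is the identity, so $\psi=\psi'$. The last assertion follows from Corollary 5. ∎

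## References

[ABCD] B. Abdesselam, J. Beckers, A. Chakrabarti and N. Debergh, *On nonlinear angular momentum theories, their representations and associated Hopf structures*, arXiv:q-alg/9601001 (1996).

[B1] A. Bouayad, *Coloured Kac-Moody algebras, Part I*, arXiv:1412.8606 (2014).

[B2] A. Bouayad, *Generalised quantum enveloping algebras, coloured Kac-Moody algebras, and Langlands interpolation*, doctoral thesis, Université Paris VII (2013), arXiv:2201.03485.

[CZ] T. L. Curtright and C. K. Zachos, *Deforming maps for quantum algebras*, Phys. Lett. B **243** (1990), 237–244.

[DNS] L. Dąbrowski, F. Nesti and P. Siniscalco, *On the Drinfeld twist for quantum sl(2)*, arXiv:q-alg/9610012 (1996).
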